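\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Plate equation with undamped regions]{Long-time dynamics of the nonlocal plate equation in $\R^n$ with undamped regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B41, 35B60, 37L30, 74K20}
\keywords{plate equation, localized damping, global attractor, unique continuation}

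\begin{abstract}
We study the semilinear plate equation in $\R^n$ with a nonlocal nonlinearity, allowing the weak and the strong damping to vanish together on a union of separated sets of bounded diameter. For every external force outside an explicit closed nowhere dense subset of $L^2(\R^n)$, we obtain a global attractor and an exponential attractor in $H^2(\R^n)\times L^2(\R^n)$. Both have finite fractal dimension and are bounded in $H^3(\R^n)\times H^2(\R^n)$. No force is excluded if the sum of the damping coefficients is positive a.e. In general, some forces must be excluded: we construct an equation, damped outside a ball, which has a compactly supported time-periodic solution and no global attractor.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns attractors for the plate equation
\begin{equation}\label{eq}
u_{tt}+\gamma\Delta^2u-\dv(\beta(x)\nabla u_t)+\alpha(x)u_t+\lambda u-f(\|\nabla u(t)\|)\Delta u+g(u)=h(x)
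\end{equation}
in $(0,\infty)\times\R^n$, with initial data
\begin{equation}\label{data}
u(0,x)=u_0(x),\qquad u_t(0,x)=u_1(x).
\end{equation}
Here $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the inner product of $L^2=L^2(\R^n)$, $\gamma,\lambda>0$ and $h\in L^2$. We assume that
\begin{gather}
\alpha,\beta\in L^\infty(\R^n),\qquad \alpha,\beta\ge0\ \text{ a.e.},\label{c1}\\
\alpha\ge\alpha_0>0\ \text{ a.e. in }\ \omega:=\R^n\setminus\textstyle\bigcup_jK_j,\label{c2}\\
f\in C^1([0,\infty)),\qquad f\ge0,\label{c3}\\
g\in C^1(\R),\qquad |g'(s)|\le C(1+|s|^{p-1}),\quad p\ge1,\quad (n-4)p\le n,\label{c4}\\
g(s)s\ge0\quad\text{for all }s\in\R.\label{c5}
\end{gather}
In \eqref{c2}, $\{K_j\}$ is a finite or countable family of compact sets with
\[
\sup_j\diam K_j<\infty,\qquad \inf_{i\ne j}\dist(K_i,K_j)>0.
\]
Thus $\omega$ may be the exterior of a ball. It may also be an arbitrarily thin neighbourhood of the faces of a cubic lattice.

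Put $\cH=H^2\times L^2$. For $y=(u,u_t)$, the problem takes the form $y'=Ay+\cF(y)$, where
\begin{gather*}
A(u,v)=(v,\,-\gamma\Delta^2u+\dv(\beta\nabla v)-\alpha v-\lambda u),\\
D(A)=\{(u,v)\in H^3\times H^2:\ \gamma\Delta^2u-\dv(\beta\nabla v)\in L^2\},\\
\cF(u,v)=(0,\,f(\|\nabla u\|)\Delta u-g(u)+h).
\end{gather*}
The operator $A$ generates a bounded $C_0$-semigroup in $\cH$, and $\cF$ is Lipschitz on bounded sets. Let
\begin{gather*}
\begin{aligned}
\Phi(u,v)={}&\frac12\big(\|v\|^2+\gamma\|\Delta u\|^2+\lambda\|u\|^2\big)+\int_0^{\|\nabla u\|}sf(s)\,ds\\
&+\int_{\R^n}\int_0^{u(x)}g(s)\,ds\,dx-(h,u),
\end{aligned}\\
\cD_u(t)=\|\sqrt\alpha\,u_t(t)\|^2+\|\sqrt\beta\,\nabla u_t(t)\|^2,
\end{gather*}
where $\sqrt\beta\,\nabla u_t$ means $\partial_t(\sqrt\beta\,\nabla u)$. We use the following well-posedness result.

\begin{theorem}[{\cite[Theorem 1.1]{KY}}]\label{wp}
Under \eqref{c1} and \eqref{c3}--\eqref{c5}, each $(u_0,u_1)\in\cH$ gives rise to a unique weak (mild) solution $(u,u_t)\in C([0,\infty);\cH)$ of \eqref{eq}--\eqref{data}, and
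\begin{equation}\label{energy}
\Phi(u(t),u_t(t))+\int_s^t\cD_u\,d\tau=\Phi(u(s),u_t(s)),\qquad t\ge s\ge0.
\end{equation}
\end{theorem}

We denote the solution semigroup by $S(t)$ and its set of stationary points by $\cN$. The sublevel sets of $\Phi$ are closed, bounded and positively invariant, and every bounded set lies in one of them. On each of them, $\int_0^\infty\cD_u\,dt$ is uniformly bounded and, by Gronwall's inequality, $S(t)$ has Lipschitz constant at most $Ce^{Ct}$.

For plates in unbounded domains with a local nonlinearity and localized weak damping, attractors and energy decay were studied in \cite{K} and \cite{SK}. The nonlocal term is harder to treat, because it is not weakly continuous and it obstructs the usual unique continuation arguments. For $\beta\equiv0$, Arat, Khanmamedov and Simsek \cite{AKS} obtained a regular finite-dimensional attractor when $g\equiv0$ and $\alpha\ge\alpha_0$ in all of $\R^n$. Khanmamedov and Simsek \cite{KS} proved existence for a localized coefficient which is positive a.e. The closest result to ours is that of Khanmamedov and Yayla \cite[Theorem 1.2]{KY}. They obtain a global attractor for \eqref{eq}, bounded in $H^3\times H^2$, provided that
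\begin{equation}\label{old}
\alpha\ge\alpha_0>0\ \text{ and }\ \beta\ge\beta_0>0\ \text{ outside a ball},\qquad \alpha+\beta>0\ \text{ a.e. in }\R^n.
\end{equation}
In these three papers some damping acts at almost every point. Whether an attractor exists when $\beta\equiv0$ and $\alpha$ vanishes on a set of positive measure is asked in \cite[Remark 1.2]{AKS}, together with the related unique continuation question, and again in \cite{KY}. In bounded domains, localized damping is treated in \cite{GW} for the Berger plate, in \cite{AKS2} for a nonlocal equation without external force, and in \cite{Loy} for local analytic nonlinearities.

We show that the answer depends on the force. Let $\Omega\supset\omega$ be the largest open set in which $\alpha>0$ a.e., and define
\[
\cE=\{h\in L^2:\ h=\lambda\varphi+g(\varphi)\text{ a.e. in }\Omega\text{ for some }\varphi\text{ harmonic in }\Omega\}.
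\]
This set is closed, since $|\varphi|\le|h|/\lambda$ and harmonic functions bounded in $L^2(\Omega)$ form a normal family. It is nowhere dense, since its elements are $C^1$ in $\Omega$. For example, $h\notin\cE$ if $h$ vanishes on a ball in a component of $\Omega$ but not on the whole component. Our main results are the next two theorems.

\begin{theorem}\label{main}
Assume \eqref{c1}--\eqref{c5} and at least one of the following conditions:
\begin{enumerate}
\item[(a)] $h\notin\cE$;
\item[(b)] $h=0$;
\item[(c)] $f$ is constant;
\item[(d)] the only $w\in H^2$ with $\alpha w=0$ and $\beta\nabla w=0$ a.e. is $w=0$.
\end{enumerate}
Then $S(t)$ has a global attractor $\cA$ in $\cH$, and $\cA=\mathcal M^u(\cN)$. It also has an exponential attractor $\cA_{\exp}\supset\cA$. Both sets have finite fractal dimension in $\cH$ and are bounded in $H^3\times H^2$. If $\beta\in W^{1,\infty}(\R^n)$, they are bounded in $H^4\times H^2$.
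\end{theorem}

Here $\mathcal M^u(\cN)$ is the union of the complete trajectories which approach $\cN$ as $t\to-\infty$. An exponential attractor is a compact positively invariant set of finite fractal dimension which attracts every bounded set at an exponential rate.

Since $\nabla w=0$ a.e. on $\{w=0\}$, condition (d) holds if $\alpha+\beta>0$ a.e. So Theorem \ref{main} contains \cite[Theorem 1.2]{KY} for every $h$, with no lower bound on $\beta$ and with a stronger conclusion. In cases (a)--(c), both coefficients may vanish on all the sets $K_j$. In particular, the question above has a positive answer for an open dense set of forces. For general forces the answer is negative.

\begin{theorem}\label{counter}
Let $n\ge1$, $\gamma=1$, $\lambda=1/8$ and $g\equiv0$. There exist $r_0>0$, $h\in C_0^\infty(\R^n)$ and a positive increasing $f\in C^\infty([0,\infty))$ with the following property. If
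\[
\alpha=\alpha_0\mathbf 1_{\{|x|\ge r_0\}},\qquad \beta=\beta_0\mathbf 1_{\{|x|\ge r_0\}},
\]
where $\alpha_0>0$ and $\beta_0\ge0$ are sufficiently small, then \eqref{eq} has a nonstationary time-periodic solution supported in $\{|x|<r_0\}$, and $S(t)$ has no global attractor in $\cH$.
\end{theorem}

Thus unique continuation for $u_t$ can fail, and the last condition in \eqref{old} cannot simply be deleted. The function $f$ is produced by the construction. When (a)--(d) all fail, we do not decide what happens for a prescribed nonlinearity such as $f(s)=s^2$.

Section 2 derives an observability inequality, shows that solutions which dissipate little energy are close to $\cN$, and obtains the attractor from a quasi-stability estimate in the sense of Chueshov and Lasiecka \cite{CL}. Section 3 completes the proof of Theorem \ref{main}. Section 4, which is independent of these two sections, proves Theorem \ref{counter}.

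\section{Existence of the global attractor}

Conditions \eqref{c1}--\eqref{c5} are assumed in Sections 2 and 3. Note that \eqref{c5} gives $g(0)=0$ and $g'(0)\ge0$. We write $B_R=\{|x|<R\}$ and $L^2H^s=L^2(\R;H^s(\R^n))$.

Fix $d>0$ with $\dist(K_i,K_j)\ge10d$ for $i\ne j$. Let $\omega_i=\{x:\dist(x,\bigcup_jK_j)>id\}$, so that $\omega_0=\omega$. We use the following smooth cut-off functions with values in $[0,1]$.
\begin{itemize}
\item For $i=1,2,3$, $\rho_i$ equals $1$ on $\omega_i$, is supported in $\omega_{i-1}$ and has bounded derivatives.
\item $\chi_j$ equals $1$ where $\dist(x,K_j)\le4d$ and is supported where $\dist(x,K_j)<5d$. Its derivatives are bounded uniformly in $j$. These supports are disjoint.
\item $\eta_R(x)=\eta(x/R)$, $R\ge1$, where $\eta=0$ on $B_1$ and $\eta=1$ outside $B_2$.
\item $\theta_T(t)=\theta(t/T)$, $T\ge1$, where $\theta\in C_0^\infty(-2,2)$ and $\theta=1$ on $[-1,1]$.
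\end{itemize}

We call an operator
\[
Pz=z_{tt}+\gamma\Delta^2z-a(t)\Delta z+V(t,x)z
\]
\emph{$M$-admissible} if $|a|\le M$ and $V=V_0+V_1$, where $|V_0|\le M$, $\|V_1(t)\|_{L^{n/2}}\le M$, and $V_1=0$ when $n\le3$. In this case $\|V\psi\|_{H^{-1}}\le CM\|\psi\|_{H^1}$. If $u(t)$ and $\tilde u(t)$ are bounded in $H^2$, the potential
\begin{equation}\label{pot}
V=\lambda+\int_0^1g'(u+s(\tilde u-u))\,ds
\end{equation}
has this form. For $n\ge4$ this follows from \eqref{c4} on splitting according to whether $|u|+|\tilde u|\le1$. Finally, $X$ is the space with norm $\|z\|_X^2=\|z\|_{L^2H^2}^2+\|z_t\|_{L^2L^2}^2$.

The first lemma rests on H\"ormander's inequality for constant coefficient operators \cite[Chapter 10]{H}. We prove the version we need by Malgrange's classical argument.

\begin{lemma}\label{carl}
Let $P$ be $M$-admissible. Suppose that $z\in X$ vanishes for $x$ outside a ball of radius $L$ and that $Pz\in L^2H^{-1}$. Then $\|z\|_{L^2H^2}\le C(M,L)\|Pz\|_{L^2H^{-1}}$.
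\end{lemma}

\begin{proof}
We may centre the ball at $0$. For $\tau\ge1$ put
\[
v=e^{\tau x_1}z,\qquad G=e^{\tau x_1}(z_{tt}+\gamma\Delta^2z),\qquad \zeta=\xi+i\tau e_1.
\]
The space-time Fourier transforms satisfy $\hat G=q\hat v$, where $q(\sigma,\xi)=\gamma(\zeta\cdot\zeta)^2-\sigma^2$. Let $\|G\|_-=\|\hat G/|\zeta|\|_{L^2(\R^{1+n})}$. In $x$, this is the norm dual to $(\tau^2\|\psi\|^2+\|\nabla\psi\|^2)^{1/2}$. Until $\tau$ is fixed, constants are independent of $\tau$.

If $Q$ is a polynomial of degree at most $4$ in one variable and $F$ is entire, then
\[
|Q^{(l)}(0)F(0)|^2\le C\int_{|s|=1}|Q(s)F(s)|^2\,|ds|.
\]
Indeed, by the formulas of Jensen and Vieta, $\log|Q^{(l)}(0)|$ is at most a constant plus the mean of $\log|Q|$ on the circle. Also, $\log|F(0)|$ is at most the mean of $\log|F|$. Concavity of the logarithm gives the inequality.

Apply it to $Q(s)=q(\sigma,\xi+se_j)$ and $F(s)=\hat v(\sigma,\xi+se_j)$, divide by $|\zeta|^2$ and integrate. The product $QF$ is the transform of $e^{-isx_j}G$. Since $G$ is supported in a fixed ball, $\|e^{-isx_j}G\|_-\le C\|G\|_-$ for $|s|=1$. Hence
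\[
\big\||\zeta|^{-1}(\partial_{\xi_j}^lq)\hat v\big\|_{L^2}\le C\|G\|_-,\qquad l=1,2.
\]
Now $|\nabla_\xi q|=4\gamma|\zeta||\zeta\cdot\zeta|$ and $\partial_{\xi_1}^2q=4\gamma\,\zeta\cdot\zeta+8\gamma\zeta_1^2$. Moreover, $\tau\le\sqrt5|\zeta_1|^2/|\zeta|$ for $|\xi|\le2\tau$, and $\tau\le|\zeta\cdot\zeta|$ for $|\xi|\ge2\tau$. Therefore
\begin{equation}\label{horm}
\|m\hat v\|_{L^2}\le C\|G\|_-,\qquad m(\xi):=|\zeta\cdot\zeta|+\tau.
\end{equation}

We have $G=e^{\tau x_1}Pz+ae^{\tau x_1}\Delta z-V_0v-V_1v$, and
\[
\|ae^{\tau x_1}\Delta z\|_-+\|V_0v\|_-\le CM\tau^{-1}\|m\hat v\|_{L^2}.
\]
For $n\ge4$, the Sobolev, H\"older and Hausdorff--Young inequalities give
\begin{align*}
\|V_1v\|_-&\le C\|V_1v\|_{L^2L^{2n/(n+2)}}\le CM\|v\|_{L^2L^{2n/(n-2)}}\\
&\le CM\|1/m\|_{L^n}\|m\hat v\|_{L^2}.
\end{align*}
By scaling and dominated convergence,
\[
\|1/m\|_{L^n}^n=\int_{\R^n}\big(1+\tau\big||\xi|^2-1+2i\xi_1\big|\big)^{-n}d\xi\to0\qquad(\tau\to\infty).
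\]
So for a large $\tau=\tau(M)$ the last three terms of $G$ are absorbed in \eqref{horm}. For this fixed $\tau$ we have $m\ge c(1+|\xi|^2)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{obs}
If $P$ is $M$-admissible, $z\in X$ and $Pz\in L^2H^{-1}$, then
\[
\|z\|_X\le C(M)\big(\|Pz\|_{L^2H^{-1}}+\|z\|_{L^2(\R\times\omega_1)}+\|z_t\|_{L^2(\R\times\omega_1)}\big).
\]
\end{lemma}

\begin{proof}
Denote the expression in brackets by $J$. We test $Pz$ with $\rho_3^2z$, which is justified by regularization in $t$. Since $\rho_2=1$ on the support of $\rho_3$,
\[
(\Delta z,\Delta(\rho_3^2z))=\|\Delta(\rho_3z)\|^2+O(\|z\|_{H^2}\|\rho_2z\|_{H^1}),
\]
and the terms containing $a$ and $V$ are bounded by the same error. By interpolation, $\|\rho_2z\|_{L^2H^1}\le C(J\|z\|_X)^{1/2}$. Thus
\begin{equation}\label{ext}
\|\rho_3z\|_{L^2H^2}^2\le C\big(J^2+J\|z\|_X+J^{1/2}\|z\|_X^{3/2}\big).
\end{equation}
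Next, $\nabla\chi_j$ is supported in $\omega_3$, so
\[
P(\chi_jz)=\chi_jPz+[\gamma\Delta^2-a\Delta,\chi_j](\rho_3z).
\]
The commutator has order three. Writing elements of $H^{-1}$ as $G_0+\dv G_1$ with $G_0,G_1\in L^2$, and using the disjointness of the supports, we get
\[
\sum_j\|P(\chi_jz)\|_{L^2H^{-1}}^2\le C\big(J^2+\|\rho_3z\|_{L^2H^2}^2\big).
\]
Apply Lemma \ref{carl} to each $\chi_jz$. As $z=\sum_j\chi_jz+(1-\sum_j\chi_j)\rho_3z$, we find
\[
\|z\|_{L^2H^2}\le C(J+\|\rho_3z\|_{L^2H^2}).
\]
Testing $Pz$ with $z$ gives $\|z_t\|_{L^2L^2}\le C(J+\|z\|_{L^2H^2})$. These two bounds, \eqref{ext} and Young's inequality complete the proof.
\end{proof}

We now regard the nonlocal coefficient as a given function and consider
\begin{equation}\label{eqa}
u_{tt}+\gamma\Delta^2u-\dv(\beta\nabla u_t)+\alpha u_t+\lambda u-a(t)\Delta u+g(u)=h.
\end{equation}

\begin{lemma}\label{vel}
Let $T\ge1$ and $I=(-2T,2T+1)$. Let $u$ solve \eqref{eqa} in the sense of distributions on $I\times\R^n$, with $|a|\le M$, $\|(u,u_t)\|_\cH\le M$ and $\cD_u\in L^1(I)$. Then
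\[
\int_{-T}^T\|u_t\|^2dt\le C(M)\Big(\int_I\cD_u\,dt+T(\osc_Ia)^2+\frac1T\Big).
\]
\end{lemma}

\begin{proof}
Denote the expression in brackets by $J$. For $0\le\sigma\le1$ let $w^\sigma(t)=u(t+\sigma)-u(t)$. With a potential of the form \eqref{pot},
\[
Pw^\sigma=\dv(\beta\nabla w^\sigma_t)-\alpha w^\sigma_t+(a(t+\sigma)-a(t))\Delta u(t+\sigma).
\]
For $z=\theta_Tw^\sigma$ we have $Pz=\theta_TPw^\sigma+2\theta_T'w_t^\sigma+\theta_T''w^\sigma$, so $\|Pz\|_{L^2H^{-1}}^2\le CJ$. By \eqref{c2} and the identity $w^\sigma(t)=\int_t^{t+\sigma}u_t\,ds$, the squared norms of $z$ and $z_t$ in $L^2(\R\times\omega)$ are also at most $CJ$. Lemma \ref{obs} gives $\|\theta_Tw^\sigma\|_X^2\le CJ$, uniformly in $\sigma$. It remains to note that
\[
u_t(t)=w^1(t)-\int_0^1w_t^\sigma(t)\,d\sigma.\qedhere
\]
\end{proof}

For a constant $a\ge0$ put $A_a(u,v)=A(u,v)+(0,\,a\Delta u-g'(0)u)$.

\begin{lemma}\label{lin}
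For every $M$, the semigroups $e^{tA_a}$, $0\le a\le M$, are uniformly bounded, and there is $T_0>0$ such that $\|e^{T_0A_a}\|\le1/4$ for all these $a$.
\end{lemma}

\begin{proof}
The linear equation is \eqref{eqa} with $h=0$ and with $g'(0)u$ in place of $g(u)$. Its energy
\[
E=\|u_t\|^2+\gamma\|\Delta u\|^2+a\|\nabla u\|^2+(\lambda+g'(0))\|u\|^2
\]
is nonincreasing and uniformly equivalent to $\|(u,u_t)\|_\cH^2$. Take data of norm one at time $-4T$, where $T\ge1$. Then $\int\cD_u\,dt\le C$, and Lemma \ref{vel} gives $\int_{-2T}^{2T}\|u_t\|^2dt\le C$. Testing the equation with $\theta_T^2u$, we obtain $\int\theta_T^2E\,dt\le C\sqrt T$. Hence $E(T)\le C/\sqrt T$, and we take $T_0=5T$ with $T$ large.
\end{proof}

From here to the end of Section 3, one of the conditions (a)--(d) is assumed. These conditions enter only through the next lemma.

\begin{lemma}\label{ucp}
Let $(u,u_t)\in L^\infty(\R;\cH)$, where $u$ solves \eqref{eq} in the sense of distributions on $\R\times\R^n$ and $\cD_u=0$. Then $u$ is independent of $t$.
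\end{lemma}

\begin{proof}
The functions $\alpha u$ and $\beta\nabla u$ are independent of $t$, which settles case (d). By interpolation $u\in C(\R;H^1)$, so $a(t)=f(\|\nabla u(t)\|)$ is continuous. If $a$ is constant, let $T\to\infty$ in Lemma \ref{vel}. This covers case (c).

Suppose that $a$ is not constant. In $\Omega$ we have $u(t,x)=\varphi(x)$, and
\[
\gamma\Delta^2\varphi+\lambda\varphi+g(\varphi)-h=a(t)\Delta\varphi\qquad\text{for all }t.
\]
Hence $\Delta\varphi=0$ and $h=\lambda\varphi+g(\varphi)$ in $\Omega$. This is impossible in case (a). In case (b), \eqref{c5} gives $\varphi=0$ in $\Omega$. Lemma \ref{obs}, with $\tilde u=0$ in \eqref{pot}, then yields $\|\theta_Tu\|_X^2\le C/T$ for all $T\ge1$. So $u=0$.
\end{proof}

A weak limit of solutions need not solve \eqref{eq}, since part of $\|\nabla u\|$ may escape to infinity. The next proof shows that this cannot happen when the dissipation tends to zero and the limiting coefficient is not constant.

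\begin{lemma}\label{rigid}
Let $u_k$ be weak solutions of \eqref{eq} on $[-k,k]$ such that $\|(u_k,u_{kt})\|_\cH\le M$ and $\int_{-k}^k\cD_{u_k}dt\to0$. Then a subsequence of $(u_k(0),u_{kt}(0))$ converges in $\cH$ to a point of $\cN$.
\end{lemma}

\begin{proof}
The derivatives $\frac d{dt}\|\nabla u_k\|^2=-2(\Delta u_k,u_{kt})$ are uniformly bounded. By the Arzel\`a--Ascoli and Rellich theorems, we may pass to a subsequence such that, on every bounded time interval,
\begin{itemize}
\item $a_k:=f(\|\nabla u_k\|)\to a$ uniformly;
\item $(u_k,u_{kt})\to(u,u_t)$ weakly star in $L^\infty(\cH)$;
\item $u_k\to u$ in $C(H^1(B_R))$ for every $R$, and a.e.
\end{itemize}
The limit solves \eqref{eqa} on $\R\times\R^n$, and $\cD_u=0$.

\emph{Step 1: $a$ is constant.} Suppose not. Then there are $\vartheta_0,\vartheta_1\in C_0^\infty(\R)$ with
\[
\int\vartheta_0\,dt=\int\vartheta_1a\,dt=0,\qquad \int\vartheta_0a\,dt=\int\vartheta_1\,dt=1.
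\]
Put $\varphi_k=u_k(0)$. By \eqref{c2}, $u_k(t)-\varphi_k\to0$ in $L^2(\omega)$, locally uniformly in $t$. For $\psi\in C_0^\infty(\omega)$, condition \eqref{c4} gives
\[
|(g(u_k(t))-g(\varphi_k),\psi)|\le C\|u_k(t)-\varphi_k\|_{L^2(\omega)}\|\psi\|_{H^2}.
\]
Let $r_k=\lambda\varphi_k+g(\varphi_k)-h$. Testing \eqref{eq} with $\vartheta_0\psi$ and with $\vartheta_1\psi$, we obtain
\[
|(\Delta\varphi_k,\psi)|\le\varepsilon_k\|\psi\|_{H^4},\qquad
|\gamma(\Delta\varphi_k,\Delta\psi)+(r_k,\psi)|\le\varepsilon_k\|\psi\|_{H^4},
\]
where $\varepsilon_k\to0$ does not depend on $\psi$. Using the first bound with $\Delta\psi$ in place of $\psi$, we conclude that $\rho_1r_k\to0$ in $H^{-6}$. This sequence is bounded in $L^2$, so it also tends to zero in $H^{-2}$. Pairing it with $\rho_1\eta_R^2\varphi_k$ and using \eqref{c5}, we find
\[
\limsup_{k\to\infty}\|\rho_1\eta_R\varphi_k\|\le\lambda^{-1}\|\eta_Rh\|.
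\]

Now apply Lemma \ref{obs} to $\theta_T\eta_Ru_k$, with the coefficient $a_k$ and the potential $\lambda+\int_0^1g'(su_k)\,ds$. The commutator $[\gamma\Delta^2-a_k\Delta,\eta_R]$ has norm $O(1/R)$ from $H^2$ to $H^{-1}$. Therefore
\[
\limsup_{k\to\infty}\|\theta_T\eta_Ru_k\|_X^2\le C\Big(T\|\eta_Rh\|^2+\frac T{R^2}+\frac1T\Big).
\]
Letting $R\to\infty$ and then $T\to\infty$, we get, for every bounded interval $I$,
\[
\lim_{R\to\infty}\limsup_{k\to\infty}\int_I\|\eta_Ru_k\|_{H^2}^2dt=0.
\]
Together with the local convergence, this gives $u_k\to u$ in $L^2(I;H^1)$. Hence $a=f(\|\nabla u\|)$, and $u$ solves \eqref{eq}. By Lemma \ref{ucp}, $u$ is stationary. So $a$ is constant, a contradiction.

\emph{Step 2: strong convergence.} By Step 1 and Lemma \ref{vel},
\[
\limsup_{k\to\infty}\int_{-T}^T\|u_{kt}\|^2dt\le C/T\qquad\text{for all }T\ge1.
\]
Thus $u_{kt}\to0$ in $L^2_{\rm loc}(\R;L^2)$, and $u(t)\equiv\varphi$. Test the equation for $u_k$ with $\theta^2u_k$ and the limit equation with $\theta^2\varphi$. This shows that
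\[
\int\theta^2\big(\gamma\|\Delta u_k\|^2+\lambda\|u_k\|^2+a\|\nabla u_k\|^2+(g(u_k),u_k)\big)dt
\]
converges to $\int\theta^2(h,\varphi)\,dt$, which equals the same expression with $\varphi$ in place of $u_k$. Each of the four terms is lower semicontinuous, the last one by Fatou's lemma. So each converges, and $u_k\to\varphi$ in $L^2(-1,1;H^2)$. In particular $a=f(\|\nabla\varphi\|)$ and $(\varphi,0)\in\cN$.

Along a further subsequence, $(u_k,u_{kt})(t_0)\to(\varphi,0)$ in $\cH$ for some $t_0\in(-1,0)$. The continuity of $S(-t_0)$ finishes the proof.
\end{proof}

Stationary points satisfy $\gamma\|\Delta\varphi\|^2+\lambda\|\varphi\|^2\le(h,\varphi)$. Hence $\cN$ is bounded, and by Lemma \ref{rigid} it is compact.

Let $\cB$ be a sublevel set of $\Phi$ and let $\delta>0$. By Lemma \ref{rigid}, there are $T,\kappa>0$ such that $\dist(S(t)y,\cN)<\delta$ whenever $y\in\cB$, $t\ge T$ and the dissipation on $[t-T,t+T]$ is less than $\kappa$. The total dissipation is bounded on $\cB$. Consequently, for every $T_0>0$,
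\begin{equation}\label{bad}
\sup_{y\in\cB}\#\{m\in\mathbb N:\ \dist(S(mT_0)y,\cN)\ge\delta\}<\infty.
\end{equation}

\begin{lemma}\label{near}
For every $\varepsilon>0$ there are $\delta,R,C_\varepsilon>0$ with the following property. Let $(\varphi^i,0)\in\cN$ and $\|u^i-\varphi^i\|_{H^2}\le\delta$ for $i=1,2$. Put $w=u^1-u^2$, $a_i=f(\|\nabla u^i\|)$, $a=f(\|\nabla\varphi^1\|)$ and
\[
F=(a_1-a)\Delta w+(a_1-a_2)\Delta u^2-\big(g(u^1)-g(u^2)-g'(0)w\big).
\]
Then $\|F\|\le\varepsilon\|w\|_{H^2}+C_\varepsilon\|w\|_{L^2(B_R)}$.
\end{lemma}

\begin{proof}
The first term is at most $C\delta\|w\|_{H^2}$. If $h=0$, then $\cN=\{0\}$ and the same is true of the second term. If $h\ne0$, then $\|\nabla\varphi\|$ has a positive minimum on $\cN$. So, for small $\delta$,
\begin{align*}
|a_1-a_2|&\le C|(\Delta(u^1+u^2),w)|\\
&\le C\|w\|_{L^2(B_R)}+C\Big(\delta+\sup_{\cN}\|\Delta\varphi\|_{L^2(\R^n\setminus B_R)}\Big)\|w\|.
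\end{align*}
The supremum tends to zero as $R\to\infty$, because $\cN$ is compact.

For the third term write $g'-g'(0)=b_0+b_1$, where $b_0,b_1$ are continuous, $|b_0|\le\varepsilon$, and $b_1$ vanishes near $0$. Let $(r,s)=(4/(n-4),n/2)$ if $n\ge5$, and $(r,s)=(p,4)$ if $n\le4$. Then $|b_1(u)|\le C_\varepsilon|u|^r$ and $H^2\subset L^{rs}$, so $u\mapsto b_1(u)$ is continuous from $H^2$ to $L^s$. Also $\|Vw\|\le C\|V\|_{L^s}\|w\|_{H^2}$.

The union $\mathcal K$ of all segments $[\varphi^1,\varphi^2]$ is compact in $H^2$. Hence $b_1(\mathcal K)$ has a finite $\varepsilon$-net in $L^s$ consisting of bounded functions with compact support. For small $\delta$, it is a $2\varepsilon$-net for the image of the $\delta$-neighbourhood of $\mathcal K$. Thus
\[
\|(g'(u)-g'(0))w\|\le C\varepsilon\|w\|_{H^2}+C_\varepsilon\|w\|_{L^2(B_R)}
\]
for all $u\in[u^1,u^2]$, if $R$ is large. Integrate along this segment and rename $\varepsilon$.
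\end{proof}

\begin{theorem}\label{qs}
For every sublevel set $\cB$ of $\Phi$ there are $C,\mu,R>0$ such that, for all $y_1,y_2\in\cB$ and $t\ge0$,
\begin{equation}\label{quasi}
\|S(t)y_1-S(t)y_2\|_\cH\le Ce^{-\mu t}\|y_1-y_2\|_\cH+C\sup_{0\le s\le t}\|u^1(s)-u^2(s)\|_{L^2(B_R)},
\end{equation}
where $(u^i(t),u^i_t(t))=S(t)y_i$.
\end{theorem}

\begin{proof}
We may assume that $\cN\subset\cB$. Take $T_0$ from Lemma \ref{lin}, with $M=\max_\cN f(\|\nabla\varphi\|)$. Let $L\ge1$ be a Lipschitz constant on $\cB$ for all $S(t)$ with $t\le T_0$. Put $x_m=\|S(mT_0)y_1-S(mT_0)y_2\|_\cH$. We always have $x_{m+1}\le Lx_m$.

Given $\varepsilon$, take $\delta$ and $R$ from Lemma \ref{near}, and let $Z$ be the supremum in \eqref{quasi}. Call $m$ good if each $S(mT_0)y_i$ lies within $\delta/L$ of a point $(\varphi^i,0)\in\cN$. Then Lemma \ref{near} applies throughout $[mT_0,(m+1)T_0]$. On this interval $W=S(\cdot)y_1-S(\cdot)y_2$ is a mild solution of $W'=A_aW+(0,F)$. If $(m+1)T_0\le t$, Duhamel's formula gives
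\[
x_{m+1}\le\big(\tfrac14+CT_0L\varepsilon\big)x_m+C'_\varepsilon Z\le\tfrac12x_m+C'_\varepsilon Z,
\]
once $\varepsilon$ is fixed small enough.

By \eqref{bad}, at most $m_0$ indices are not good, where $m_0$ does not depend on $y_1,y_2$. So the product of any $l$ consecutive factors, each equal to $\frac12$ or $L$, is at most $(2L)^{m_0}2^{-l}$. Iteration gives $x_m\le C2^{-m}x_0+CZ$ for $mT_0\le t$, and \eqref{quasi} follows.
\end{proof}

\begin{theorem}\label{ga}
The semigroup $S(t)$ has a global attractor $\cA$, and $\cA=\mathcal M^u(\cN)$.
\end{theorem}

\begin{proof}
By \eqref{bad}, trajectories from a bounded set come within distance $1$ of $\cN$ in a uniformly bounded time. Hence a sublevel set $\cB_0$ containing this neighbourhood of $\cN$ is absorbing.

Let $\cB$ be any sublevel set, and fix $t_*>0$ with $Ce^{-\mu t_*}\le1/4$ in \eqref{quasi}. Let $E\subset\cB$ have diameter at most $r$. The differences of solutions starting in $E$, divided by $r$, lie in a fixed bounded subset of $C([0,t_*];H^2)\cap C^1([0,t_*];L^2)$. That subset is precompact in $C([0,t_*];L^2(B_R))$. So $E$ splits into at most $N_*$ parts on each of which the last term of \eqref{quasi}, at $t=t_*$, is at most $r/4$. Here $N_*$ is independent of $E$ and $r$. The images of these parts under $S(t_*)$ have diameter at most $r/2$. By induction,
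\begin{equation}\label{cover}
S(mt_*)\cB\ \text{ is covered by }N_*^m\text{ sets of diameter at most }2^{-m}\diam\cB.
\end{equation}
Thus $S(t)$ is asymptotically compact. Since it has a bounded absorbing set, it has a global attractor, which is the union of all bounded complete trajectories (see \cite[Chapter 7]{CL}).

In particular $\mathcal M^u(\cN)\subset\cA$. Conversely, a bounded complete trajectory has $\int_\R\cD_u\,dt<\infty$ by \eqref{energy}. By Lemma \ref{rigid}, it approaches $\cN$ as $t\to\pm\infty$.
\end{proof}

\section{Regularity and finite dimensionality of the global attractor}

Let $\cB$ be a sublevel set of $\Phi$ containing the closed convex hull of the absorbing set $\cB_0$.

\begin{lemma}\label{smooth}
For large $K$, the closed positively invariant set
\[
\cB_1=\{y\in\cB:\ \|S(t+\sigma)y-S(t)y\|_\cH\le K\sigma\ \text{ for all }t,\sigma\ge0\}
\]
is bounded in $D(A)$, and $\dist(S(t)y,\cB_1)\le Ce^{-\mu t}$ for all $y\in\cB_0$ and $t\ge0$.
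\end{lemma}

\begin{proof}
For $y\in\cB$, apply \eqref{quasi} to $y$ and $S(\sigma)y$. Since $\|u_t\|$ is bounded,
\begin{equation}\label{shift}
\|S(t+\sigma)y-S(t)y\|_\cH\le Ce^{-\mu t}\|S(\sigma)y-y\|_\cH+C\sigma.
\end{equation}
Duhamel's formula also gives
\begin{equation}\label{duh}
\|S(\sigma)y-e^{\sigma A}y\|_\cH\le C\sigma.
\end{equation}
Let $y\in\cB_0$, $\ell=e^{-\mu t}$ and $\bar y=\ell^{-1}\int_t^{t+\ell}S(s)y\,ds\in\cB$. As $S(s)y$ is a mild solution, $\bar y\in D(A)$ and
\[
\ell A\bar y=S(t+\ell)y-S(t)y-\int_t^{t+\ell}\cF(S(s)y)\,ds.
\]
By \eqref{shift}, $\|\bar y-S(t)y\|_\cH\le C\ell$ and $\|A\bar y\|_\cH\le C$. Then \eqref{duh} gives $\|S(\sigma)\bar y-\bar y\|_\cH\le C\sigma$. Another use of \eqref{shift} shows that $\bar y\in\cB_1$ for a fixed large $K$.

If $y\in\cB_1$, then $\|e^{\sigma A}y-y\|_\cH\le C\sigma$ by \eqref{duh}. Since $\cH$ is reflexive, this implies that $y\in D(A)$ and $\|Ay\|_\cH\le C$.
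\end{proof}

The next proof follows the covering construction of \cite{EMZ} and the transitivity argument of \cite{FGMZ}.

\begin{theorem}\label{exp}
The semigroup $S(t)$ has an exponential attractor $\cA_{\exp}\supset\cA$. It is bounded in $H^3\times H^2$, and in $H^4\times H^2$ if $\beta\in W^{1,\infty}(\R^n)$.
\end{theorem}

\begin{proof}
By Lemma \ref{smooth} and invariance, $\cA\subset\cB_1$. By \eqref{cover}, the set $S(mt_*)\cB_1$ contains a $C2^{-m}$-net $E_m$ with at most $N_*^m$ points. Define the positively invariant set
\[
\cA_{\exp}=\cA\cup\bigcup_{m\ge0}\bigcup_{t\ge0}S(t)E_m\subset\cB_1.
\]
Fix $l\ge1$. The set $\cA$ and the sets $S(t)E_m$ with $t+mt_*\ge lt_*$ lie in $S(lt_*)\cB_1$. The remaining points lie on at most $lN_*^l$ compact arcs in $\cA_{\exp}$, each of length at most $Klt_*$. So $\cA_{\exp}$ is covered by $Cl^2(2N_*)^l$ balls of radius $C2^{-l}$, and its fractal dimension is finite. The same decomposition shows that it is compact, because $S(lt_*)\cB_1$ approaches $\cA$ as $l\to\infty$.

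By construction, $\cA_{\exp}$ attracts $\cB_1$ at the rate $C2^{-t/t_*}$. Lemma \ref{smooth} and the Lipschitz bound for $S(s)$ now give, for $y\in\cB_0$,
\[
\dist(S(t+s)y,\cA_{\exp})\le Ce^{Cs-\mu t}+C2^{-s/t_*}.
\]
Taking $s$ to be a small fixed multiple of $t$, we see that $\cB_0$ is attracted exponentially. So is every bounded set.

Finally, if $A(u,v)$ is bounded in $\cH$, then $v$ is bounded in $H^2$ and $(\gamma\Delta^2+\lambda)u$ is bounded in $H^{-1}$. The latter is bounded in $L^2$ when $\beta\in W^{1,\infty}$. This gives the stated regularity.
\end{proof}

Theorems \ref{ga} and \ref{exp} prove Theorem \ref{main}.

\section{Nonexistence of the global attractor for an exceptional force}

In this section $\gamma=1$, $\lambda=1/8$ and $g\equiv0$. After a Fourier transform in $x$, the undamped form of \eqref{eqa} leads to
\begin{equation}\label{hill}
Y''+(z^2+\lambda+za(t))Y=1,
\end{equation}
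with $z=|\xi|^2$. We take $a$ real, even and $2\pi$-periodic, and study the even periodic solution $Y(t,z)$ for complex $z$. It may have a pole near each large integer. We shall choose a nonconstant $a$ for which so few of these poles occur that they can be cancelled by the Fourier transform of a compactly supported force.

Write $a_m$ or $[a]_m$ for the coefficient of $e^{imt}$ in $a$, and put $c_k=2\cos kt$. A \emph{weight} is an even function $w:\Z\to[1,\infty)$ with $w(m+l)\le w(m)w(l)$. The norm $|a|_w=\sum|a_m|w(m)$ is submultiplicative. We write $|a|_1$ when $w=1$, and $|a|_*$ when $w=(1+|m|)^2$.

We use the Lyapunov--Schmidt reduction familiar from the study of gaps of Hill's operator; see \cite{P}. For an integer $k\ge10$ let $O_k^\pm=\{|z\mp k|\le1/4\}$. For $z\in O_k^\pm$ let $G_z$ be the Fourier multiplier with $G_z(k)=G_z(-k)=0$ and, for $|m|\ne k$,
\begin{equation}\label{G}
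G_z(m)=\frac{z}{m^2-z^2-\lambda},\qquad |G_z(m)|\le\frac{3k}{|m^2-k^2|}\le2.
\end{equation}
For $|a|_1\le1/40$ define $T_z=T_z(a)=\sum_{r\ge0}a(G_za)^r$. Explicitly,
\begin{equation}\label{paths}
[T_ze^{im_0t}]_k=\sum_{r\ge0}\ \sum_{m_1,\dots,m_r}a_{m_1-m_0}G_z(m_1)a_{m_2-m_1}\cdots G_z(m_r)a_{k-m_r},
\end{equation}
where the term with $r=0$ is $a_{k-m_0}$. Replacing each $G_z(m)$ by $2$ and each $a_m$ by $|a_m|$, we get
\begin{equation}\label{major}
\sum_{k\ge10}w(k)\sup_{z\in O_k^\pm}|[T_z1]_k|\le2|a|_w\qquad\text{if }|a|_w\le1/4.
\end{equation}

\begin{lemma}\label{LS}
Let $|a|_1\le1/40$ and $k\ge10$. The function
\[
d_k(z;a)=\frac{z^2+\lambda-k^2}z+[T_zc_k]_k
\]
has exactly one zero $z_k^\pm(a)$ in $O_k^\pm$. This zero is real and simple, $|z_k^\pm\mp k|<1/8$, and
\begin{equation}\label{lower}
|d_k(z;a)|\ge|z-z_k^\pm(a)|/5\qquad\text{in }O_k^\pm.
\end{equation}
The number $\Gamma_k^\pm(a)=[T_{z_k^\pm(a)}1]_k$ is real and depends continuously on $a$ in the norm $|\cdot|_1$.

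The solution $Y(\cdot,z)$ is meromorphic in $\mathbb C$ with respect to $|\cdot|_1$. It is bounded on $\{|z|\ge9,\ \dist(z,\Z)\ge1/4\}$. In $O_k^\pm$ it has at most a simple pole at $z_k^\pm$, and it has no pole there if $\Gamma_k^\pm(a)=0$.
\end{lemma}

\begin{proof}
For $1/8\le|z\mp k|\le1/4$, the first term of $d_k$ has modulus at least $1/5$ and the second at most $1/10$. Rouch\'e's theorem gives the zero, and the minimum modulus principle gives \eqref{lower}. Reality follows by conjugation, and continuity from \eqref{lower}.

If $|z|\ge9$ and $\dist(z,\Z)\ge1/4$, then $|z^2+\lambda-m^2|\ge|z|/5$ for all $m$. So \eqref{hill} is uniquely solvable by a Neumann series, with a uniform bound. The operator $(\partial_t^2-1)^{-1}$ is compact on the even functions with finite norm $|\cdot|_1$. Hence $Y$ is meromorphic by the analytic Fredholm theorem.

For $z\in O_k^\pm$, the components $|m|\ne k$ of \eqref{hill} say that
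\[
Y=(z^2+\lambda)^{-1}+Y_kc_k+G_z(aY).
\]
Thus $aY=T_z((z^2+\lambda)^{-1}+Y_kc_k)$, and the component $m=k$ becomes
\[
d_k(z;a)Y_k=-(z^2+\lambda)^{-1}[T_z1]_k.
\]
This proves the last assertion.
\end{proof}

The coefficient $a_k$ can be used to satisfy only one of the two conditions $\Gamma_k^\pm=0$. We gain a second parameter from the interaction of two much higher frequencies, $N$ and $N+k$, whose contribution is odd in $z$. This is the averaging effect seen in Kapitza's pendulum. Correcting errors by a sequence of such oscillations is an idea that goes back to Nash \cite{Nash}.

\begin{lemma}\label{sparse}
For every sufficiently small $\delta>0$ and every $\delta'\in(0,\delta]$, there are a real, even, $2\pi$-periodic $a\in C^\infty(\R)$ and a set $\Lambda\subset\mathbb N$ such that
\[
|a-\delta(2+\cos t)|_*\le\delta',\qquad \#(\Lambda\cap[1,r])=O(r^{1/4}),
\]
and $\Gamma_k^+(a)=\Gamma_k^-(a)=0$ for all $k\ge10$ outside $\Lambda$.
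\end{lemma}

\begin{proof}
In this proof the constants $C$ are absolute. We first fix $\delta$ small. We then fix an integer $D_0\ge10$ which is large in terms of $\delta$ and $\delta'$. Put
\[
D_{j+1}=D_j^{13},\qquad N_j=D_j^{12},\qquad M_j=D_j^2,\qquad \varepsilon_j=\exp(-D_j^{1/26}).
\]
Define sets of integers by
\[
\Lambda_0=[1,D_0],\qquad \Lambda_{j+1}=\Lambda_j\cup\bigcup_{l=1}^{D_j}[lN_j-M_j,\,lN_j+M_j],\qquad \Lambda=\bigcup_j\Lambda_j.
\]
At step $j$ we add at most $3N_j^{1/4}$ integers, all larger than $N_j/2$. This gives the counting bound.

We construct real even trigonometric polynomials $a^{(j)}$ of degree at most $D_j$ such that $a^{(0)}=\delta(2+\cos t)$, $|a^{(j+1)}-a^{(j)}|_1\le4\varepsilon_j$ and
\begin{equation}\label{ind}
|\Gamma_k^\pm(a^{(j)})|\le\exp(-D_j^{1/13})\qquad\text{for }k\notin\Lambda_j.
\end{equation}
For large $D_0$, the bounds on the increments and the degrees give $|a^{(j)}-a^{(0)}|_*\le\delta'$, and so $|a^{(j)}|_*\le7\delta$. They also give convergence in every $C^s$. By continuity of $\Gamma_k^\pm$, the limit has the required properties. For $j=0$, \eqref{ind} follows from \eqref{major} with $w=e^{|m|}$.

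\emph{Step 1: the correction.} Suppose that $a=a^{(j)}$ has been constructed, and drop the index $j$ from $D,N,M,\varepsilon$. Let $\mu=\varepsilon^2/N^2$ and $I=\{1,\dots,M\}\setminus\Lambda_j$. Give $\R^I$ the norm $|s|_I=\sum_{k\in I}e^{k/D}|s_k|$. For $p,s\in\R^I$ with
\begin{equation}\label{ball}
|p|_I\le\sqrt\delta\,\mu,\qquad |s|_I\le\sqrt\delta\,\mu,
\end{equation}
identify $p$ with $\sum_{k\in I}p_kc_k$ and set
\[
\tilde a=a+p+b,\qquad b=\varepsilon c_N+q,\qquad q=\sum_{k\in I}\frac{N^2s_k}{2\varepsilon k}\,c_{N+k}.
\]
We use the weights
\[
v(m)=e^{\dist(m,N\Z)/D},\qquad v_1(m)=(1+\dist(m,N\Z))\,v(m).
\]
For $k\in I$ we have $v(k)=e^{k/D}$ and $kv(k)\le v_1(k)$. The definitions give
\begin{equation}\label{sizes}
|p|_v\le\mu,\quad |p|_{v_1}\le\varepsilon,\quad |q|_{v_1}\le2\sqrt\delta\,\varepsilon,\quad |b|_{v_1}\le3\varepsilon\le\delta,\quad |a|_{v_1}\le C\delta.
\end{equation}
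We claim that
\begin{equation}\label{claim}
\Gamma_k^\pm(\tilde a)=p_k\pm s_k+E_k^\pm(p,s)\quad(k\in I),\qquad |E^\pm(p,s)|_I\le C\delta\mu.
\end{equation}

\emph{Step 2: the change of $T_z$.} Expand $[T_z(\tilde a)1]_k-[T_z(a)1]_k$ by \eqref{paths} into products of factors $a$, $p$ and $b$. There are three kinds of terms. We estimate them by majorants independent of $z\in O_k^\pm$, and the series converge geometrically by \eqref{sizes}.

(i) \emph{No factor $b$.} The single factor $p$ gives $p_k$. Every other term contains $p$ and at least one more factor. Their sum has norm $|\cdot|_I$ at most $C\delta|p|_v\le C\delta\mu$.

(ii) \emph{Exactly one factor $b$.} Its frequency has modulus at least $N$. So the frequencies of the other factors add up to a number of modulus at least $N/2$. Using the weight $e^{|m|/D}$ for $a$ and $p$, we bound these terms by $Ce^{-N/(2D)}$ for each $k$. Their norm $|\cdot|_I$ is at most $CMe^{D-N/(2D)}\le\delta\mu$.

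(iii) \emph{At least two factors $b$.} A factor $b$ joins two consecutive indices in \eqref{paths}, one of which has modulus at least $N/2$. This must be an intermediate index $m_i$, and $|G_z(m_i)|\le Ck/N^2$ by \eqref{G}. The weight $v_1$ absorbs the factor $k$. Hence the terms with three or more factors in total have norm at most $C\delta N^{-2}|b|_{v_1}^2\le C\delta\mu$.

There remains $[bG_zb]_k$. In it, the part quadratic in $q$ has norm at most $CN^{-2}|q|_{v_1}^2\le C\delta\mu$. The part quadratic in $\varepsilon c_N$ vanishes for $k\in I$. The mixed part equals
\[
\frac{N^2s_k}{2k}\big(G_z(N)+G_z(N+k)\big)=\pm s_k\Big(1+O\Big(\frac1k+\frac MN\Big)\Big)=\pm s_k(1+O(\delta)),
\]
since $k>D_0$. Altogether,
\begin{equation}\label{step2}
\sum_{k\in I}e^{k/D}\sup_{z\in O_k^\pm}\big|[T_z(\tilde a)1]_k-[T_z(a)1]_k-(p_k\pm s_k)\big|\le C\delta\mu.
\end{equation}

\emph{Step 3: the change of the zeros and the old error.} The same classification, with $m_0=\pm k$ in \eqref{paths}, gives
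\[
|d_k(z;\tilde a)-d_k(z;a)|\le C\big(|p|_1+e^{-N/(2D)}+kN^{-2}|b|_1^2\big)\le Ck\mu.
\]
By \eqref{lower}, $|z_k^\pm(\tilde a)-z_k^\pm(a)|\le Ck\mu$. Cauchy's estimate and \eqref{major} then yield
\begin{equation}\label{step3}
\sum_{k\in I}e^{k/D}\big|[T_{z_k^\pm(\tilde a)}(a)1]_k-\Gamma_k^\pm(a)\big|\le C\mu|a|_{v_1}\le C\delta\mu.
\end{equation}
Next, \eqref{major} with $w=e^{2|m|/D}$ gives $|\Gamma_k^\pm(a)|\le e^{-2k/D}$. Taking the geometric mean with \eqref{ind}, we get
\[
|\Gamma^\pm(a)|_I\le M\exp(-\tfrac12D^{1/13})\le\delta\mu.
\]
With \eqref{step2} and \eqref{step3}, this proves \eqref{claim}.

\emph{Step 4: closing the induction.} We have $C\delta\le\sqrt\delta$ for small $\delta$. So the continuous map
\[
(p,s)\mapsto-\tfrac12\big(E^++E^-,\ E^+-E^-\big)
\]
sends the convex compact set \eqref{ball} into itself. By Brouwer's theorem it has a fixed point. Let $a^{(j+1)}$ be the corresponding $\tilde a$. Its degree is at most $N+M\le D_{j+1}$, the increment is at most $4\varepsilon$, and $\Gamma_k^\pm(\tilde a)=0$ for $k\in I$.

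Any other $k\notin\Lambda_{j+1}$ exceeds $M$, and satisfies $\dist(k,N\Z)>M$ or $k\ge DN$. Hence the weight $w(m)=v(m)e^{|m|/N}$ has $w(k)\ge e^D$, while $|\tilde a|_w\le C\delta$. By \eqref{major},
\[
|\Gamma_k^\pm(\tilde a)|\le e^{-D}=\exp(-D_{j+1}^{1/13}).
\]
This is \eqref{ind} for $j+1$.
\end{proof}

\begin{lemma}\label{periodic}
Let $a$ be given by Lemma \ref{sparse}, with $\delta$ small and $\delta'\le\delta^2$. There are $r_0>0$, $h\in C_0^\infty(B_{r_0})$, a positive increasing $f\in C^\infty([0,\infty))$, and a smooth real function $u$, $2\pi$-periodic in $t$ and supported in $\R\times B_{r_0}$, such that
\[
u_{tt}+\Delta^2u+\lambda u-a(t)\Delta u=h,\qquad a(t)=f(\|\nabla u(t)\|),\qquad \|\nabla u(t)\|>0.
\]
In particular, $u$ is not stationary.
\end{lemma}

\begin{proof}
At $z=1/2$, a Neumann series for \eqref{hill} shows that $Y$ has no pole and that
\begin{equation}\label{half}
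Y(t,\tfrac12)=\tfrac83-\tfrac{64}9\delta+\tfrac{32}{15}\delta\cos t+O(\delta^2)\qquad\text{in }C^2.
\end{equation}
By Lemma \ref{LS}, $Y$ has finitely many poles outside the discs $O_k^\pm$. Let $Q_0$ be the real monic polynomial whose zeros are these poles, with multiplicity, and put
\[
Q(z)=Q_0(z)\prod_{k\in\Lambda,\ k\ge10}\Big(1-\frac z{z_k^+}\Big)\Big(1-\frac z{z_k^-}\Big).
\]
By the counting bound, $Q$ is entire of order at most $1/4$. Also $Q(1/2)\ne0$. By Lemmas \ref{LS} and \ref{sparse}, the function $Q(z)Y(t,z)=\sum_ly_l(t)z^l$ is entire in $z$, with real coefficients. It is bounded by $C\exp(|z|^{1/3})$: outside the discs this follows from Lemma \ref{LS}, and inside them from the maximum principle. Cauchy's estimates give
\[
\sum_l\sup_t|y_l(t)|\,|z|^l\le C\exp(2|z|^{1/3}).
\]
By \eqref{hill}, bounds of the same form hold for all $t$-derivatives.

Choose a real nonzero $\psi\in C_0^\infty(B_1)$ of Gevrey class $5/4$, so that $|\hat\psi(\xi)|\le C\exp(-|\xi|^{3/4})$. For $R\ge1$ let $\psi_R(x)=\psi(x/R)\cos(x_1/\sqrt2)$, and define
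\[
u(t)=\sum_ly_l(t)(-\Delta)^l\psi_R,\qquad h=Q(-\Delta)\psi_R.
\]
Since $2/3<3/4$, both power series converge in every $H^s$, as do the $t$-derivatives of the first. So $u$ and $h$ are smooth and supported in the support of $\psi_R$. We have $\hat u=Q(|\xi|^2)Y(t,|\xi|^2)\hat\psi_R$, and the equation for $u$ follows from \eqref{hill}.

As $R\to\infty$, $\hat\psi_R$ concentrates at $\pm e_1/\sqrt2$. By dominated convergence,
\[
R^{-n}\|\nabla u(t)\|^2\to c\,Y(t,\tfrac12)^2\quad\text{in }C^2,\qquad c>0.
\]
An even $2\pi$-periodic function $e\in C^2$ satisfies $|e'(t)|\le\frac\pi2\|e''\|_\infty\sin t$ on $[0,\pi]$. Hence, by \eqref{half} and the choice of $a$, for a large $R=r_0$ both $-a'(t)/\sin t$ and $-(\|\nabla u(t)\|^2)'/\sin t$ have positive lower bounds on $(0,\pi)$. Also $\|\nabla u(t)\|>0$.

A smooth even $2\pi$-periodic function is a smooth function of $\cos t\in[-1,1]$, as its Chebyshev expansion shows. Thus $a$ and $\|\nabla u\|$ are positive smooth functions of $\cos t$ with positive derivatives. Eliminating $\cos t$, we get $a=f(\|\nabla u\|)$, where $f>0$ and $f'>0$ on a compact subinterval of $(0,\infty)$. Extend $f$ to a smooth positive increasing function on $[0,\infty)$.
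\end{proof}

The periodic coefficient $a(t)$ amplifies waves arbitrarily far from the support of $u$. The following lemma, proved by the Lyapunov--Perron method, turns this into a loss of compactness.

\begin{lemma}\label{unst}
Let $F:\cH\to\cH$ be of class $C^2$ near a fixed point $y_*$, and let $U=F'(y_*)$. Let $\Sigma$ be the set of $\nu\in\mathbb C$ for which $(U-\nu)e_l\to0$ along some weakly null sequence of unit vectors in the complexification of $\cH$. If $\Sigma$ contains a point of modulus greater than $1$, then there is a bounded sequence $y_m$ such that $F^m(y_m)$ has no convergent subsequence.
\end{lemma}

\begin{proof}
A number $\nu$ lies outside $\Sigma$ exactly when $U-\nu$ has closed range and finite-dimensional kernel. This condition is open, and the index is locally constant \cite[Chapter IV, \S5]{Kato}. So $\Sigma$ is compact. Choose $\nu\in\Sigma$ of maximal modulus $r>1$. For $|z|>r$, the operator $U-z$ is Fredholm of index zero, and by the analytic Fredholm theorem the spectrum there is discrete. Fix $\rho\in(r,r^2)$ such that the circle $|z|=\rho$ misses the spectrum. Let $P_-$ and $P_+$ be the real spectral projections for its interior and exterior.

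Given $g_0,\dots,g_{m-1}\in\cH$, the recursion $d_{i+1}=Ud_i+g_i$ has the solution
\begin{equation}\label{LP}
d_i=\sum_{l<i}U^{i-l-1}P_-g_l-\sum_{l\ge i}U^{i-l-1}P_+g_l,\qquad 0\le i\le m,
\end{equation}
where negative powers are taken on the range of $P_+$. It satisfies
\[
\max_i\rho^{m-i}\|d_i\|_\cH\le C\max_i\rho^{m-i}\|g_i\|_\cH,
\]
with $C$ independent of $m$.

Fix a small $\varepsilon>0$, and take a sequence $e_m$ associated with $\nu$. Passing to a subsequence and multiplying by unimodular constants, we may assume that $\|(U-\nu)e_m\|_\cH\le\varepsilon\rho^{-m}$ and $\|\re e_m\|_\cH\ge1/2$. For fixed $m$ put $x_i=\varepsilon\re(\nu^{i-m}e_m)$. Write $F(y_*+x)=y_*+Ux+\mathcal R(x)$. The points $y_*+x_i+d_i$ form an orbit of $F$ if \eqref{LP} holds with
\[
g_i=\mathcal R(x_i+d_i)+Ux_i-x_{i+1}.
\]
On the set where $\|d_i\|_\cH\le\varepsilon\rho^{i-m}$ for all $i$, we have
\[
\|g_i\|_\cH\le C\varepsilon^2r^{2(i-m)}+\varepsilon^2\rho^{-m}\le C\varepsilon^2\rho^{i-m},
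\]
and $g_i$ is $C\varepsilon$-Lipschitz in $d_i$. For small $\varepsilon$, the contraction principle gives a solution with $\|d_m\|_\cH\le C\varepsilon^2$. Thus the points $y_m=y_*+x_0+d_0$ are bounded and
\[
\|F^m(y_m)-y_*-\varepsilon\re e_m\|_\cH\le C\varepsilon^2.
\]
As $e_m$ is weakly null, any strong limit point of $F^m(y_m)-y_*$ would have norm at most $C\varepsilon^2$. It would also have norm at least $\varepsilon/2-C\varepsilon^2$. This is impossible for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For small $b>0$, the first instability interval of the Mathieu equation $y''+(\kappa+b\cos t)y=0$ has endpoints $\kappa=\frac14\pm\frac b2+O(b^2)$; see \cite{MW}. So for $\kappa=1/4$ there is a Floquet multiplier of modulus greater than $1$. Fix a small $\delta$, and let $z_0>0$ solve $z_0^2+\lambda+2\delta z_0=1/4$. Multipliers depend continuously on the coefficients. Hence, if $\delta'\le\delta^2$ is small enough in Lemma \ref{sparse}, then for all small $\alpha_0$ and $\beta_0$ the equation
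\[
y''+(\alpha_0+\beta_0z_0)y'+(z_0^2+\lambda+z_0a(t))y=0
\]
has a nonzero solution with $y(t+2\pi)=\nu y(t)$ and $|\nu|>1$.

Take $r_0,h,f,u$ from Lemma \ref{periodic}. The damping coefficients vanish on the support of $u$, so $u$ is a nonstationary periodic solution of \eqref{eq}. The point $y_*=(u(0),u_t(0))$ is fixed by $F=S(2\pi)$. Since $\|\nabla u(t)\|>0$, the map $\cF$ is smooth near this orbit, and so $F$ is smooth near $y_*$. Its derivative $U$ is the period map of
\[
v_{tt}+\Delta^2v-\dv(\beta\nabla v_t)+\alpha v_t+\lambda v-a(t)\Delta v=-\frac{f'(\|\nabla u\|)}{\|\nabla u\|}(v,\Delta u)\Delta u.
\]

Choose a nonzero $\chi\in C_0^\infty(\{1<|x|<2\})$, and for $l>r_0$ let
\[
v_l(t,x)=y(t)\,e^{i\sqrt{z_0}\,x_1}\,l^{-n/2}\chi(x/l).
\]
Near the support of $v_l$ we have $u=0$, $\alpha=\alpha_0$ and $\beta=\beta_0$. Therefore $v_l$ solves the linearized equation up to an error $O(1/l)$ in $C([0,2\pi];L^2)$. The vectors $e_l=(v_l(0),v_{lt}(0))$ are weakly null, and their norms have a positive limit. By Duhamel's formula, $(U-\nu)e_l\to0$.

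Lemma \ref{unst} now gives a bounded sequence $y_m$ such that $S(2\pi m)y_m$ has no convergent subsequence. Hence no compact set attracts all bounded sets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} Z. Arat, A. Khanmamedov and S. Simsek, \emph{Global attractors for the plate equation with nonlocal nonlinearity in unbounded domains}, arXiv:1409.4722.

\bibitem{AKS2} Z. Arat, A. Khanmamedov and S. Simsek, \emph{A unique continuation result for the plate equation and an application}, arXiv:1404.5586.

\bibitem{CL} I. Chueshov and I. Lasiecka, \emph{Von Karman Evolution Equations}, Springer, New York, 2010.

\bibitem{EMZ} M. Efendiev, A. Miranville and S. Zelik, \emph{Exponential attractors for a nonlinear reaction-diffusion system in $\R^3$}, C. R. Acad. Sci. Paris S\'er. I \textbf{330} (2000), 713--718.

\bibitem{FGMZ} P. Fabrie, C. Galusinski, A. Miranville and S. Zelik, \emph{Uniform exponential attractors for a singularly perturbed damped wave equation}, Discrete Contin. Dyn. Syst. \textbf{10} (2004), 211--238.

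\bibitem{GW} P. G. Geredeli and J. T. Webster, \emph{Decay rates to equilibrium for nonlinear plate equations with degenerate, geometrically-constrained damping}, Appl. Math. Optim. \textbf{68} (2013), 361--390.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, Berlin, 1983.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{K} A. Khanmamedov, \emph{Global attractors for the plate equation with a localized damping and a critical exponent in an unbounded domain}, J. Differential Equations \textbf{225} (2006), 528--548.

\bibitem{KS} A. Khanmamedov and S. Simsek, \emph{Existence of the global attractor for the plate equation with nonlocal nonlinearity in $\R^n$}, arXiv:1503.09123.

\bibitem{KY} A. Khanmamedov and S. Yayla, \emph{Long-time dynamics of the strongly damped semilinear plate equation in $\R^n$}, arXiv:1703.03485.

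\bibitem{Loy} C. Loyola, \emph{Stabilization and control of the semilinear hinged plate equation}, arXiv:2511.17468.

\bibitem{MW} W. Magnus and S. Winkler, \emph{Hill's Equation}, Interscience, New York, 1966.

\bibitem{Nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

\bibitem{P} J. P\"oschel, \emph{Hill's potentials in weighted Sobolev spaces and their spectral gaps}, Math. Ann. \textbf{349} (2011), 433--458.

\bibitem{SK} S. Simsek and A. Khanmamedov, \emph{Exponential decay of solutions for the plate equation with localized damping}, arXiv:1310.7243.

\end{thebibliography}

\end{document}
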